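\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ti}{\to_{\mathrm{in}}}
\newcommand{\tou}{\to_{\mathrm{out}}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\A}{\mathcal A}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\push}{\mathit{push}}
\newcommand{\Nf}{\mathit{Nf}}
\newcommand{\Ev}{\mathit{Ev}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Hit}{\mathit{Hit}}
\newcommand{\val}{\mathit{val}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\Ack}{\textsc{Ackermann}}

\title{The Decidability Frontier of Reachability\\ under Innermost and Outermost Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

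\begin{document}
\maketitle

\begin{abstract}
We ask when reachability in a term rewriting system can be analysed exactly once an evaluation strategy is imposed. For the innermost strategy, we settle decidability for all sixteen classes defined by linearity and shallowness of left- and right-hand sides. The key class is that of right-linear right-shallow systems, for which the problem is Ackermann-complete. A single rule with variables at depth two makes it undecidable, even for systems that effectively preserve regularity under unrestricted rewriting. Inside the decidable class, it is undecidable whether a true safety property has a regular invariant. For the outermost strategy, we settle the eight left-linear classes: reachability is decidable for left-shallow systems, and undecidable already for linear right-ground ones.
\end{abstract}

\section{Introduction and motivations}

Suppose that the terms reachable by a term rewriting system (TRS for short) can be computed exactly. Can they still be computed when the rules are applied with call-by-value?

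For unrestricted rewriting, large classes of right-linear TRSs map regular sets of terms to computable regular sets of descendants, whether or not they are left-linear~\cite{NT,TKS}. With a strategy, less is known. Genet and Salmon~\cite{GS} gave a tree automata completion that over-approximates the innermost descendants for every left-linear TRS. They left three directions open: the classes on which the analysis can be exact, rules that are not left-linear, and the outermost strategy. This paper determines how far an exact analysis can go in these directions:
\begin{itemize}
\item innermost reachability is decidable, and \Ack-complete, for right-linear right-shallow TRSs (Theorems~\ref{thm-upper} and~\ref{thm-ack}). This completes the classification by linearity and shallowness (Theorem~\ref{thm-class});
\item it is undecidable for TRSs that effectively preserve regularity, so the opening question has a negative answer (Theorem~\ref{thm-undec});
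\item in the decidable class, one cannot decide whether a true property has a proof by a regular invariant, which is the kind of proof that completion produces (Theorem~\ref{thm-inv});
\item outermost reachability is undecidable for linear right-ground TRSs, and decidable for left-linear left-shallow TRSs (Theorem~\ref{thm-out}).
\end{itemize}

\subsection{Why can a strategy make the analysis harder?}

Consider the term $e(g(N,N))$ and the rules
\[
N\to 0,\quad N\to s(N),\quad g(x,x)\to\bot,\quad e(g(x,y))\to \cmp(x,y),\quad \cmp(x,x)\to\ok .
\]
Without a strategy, the set of descendants is regular and contains $\ok$. With the innermost strategy, the fourth rule has to wait until $g(x,y)$ is a normal form. The third rule then acts as a run-time assertion $x\neq y$. The results are $e(\bot)$ and the terms $\cmp(s^m(0),s^n(0))$ with $m\neq n$, so $\ok$ is unreachable. However, a regular set containing all these results also contains some $\cmp(s^m(0),s^m(0))$, which rewrites to $\ok$.

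A strategy thus adds \emph{negative} conditions to the rules. Innermost rewriting puts them below the redex and outermost rewriting puts them above it.

\subsection{Measuring the power of negative conditions}

We show that disequalities can keep counters nonnegative, provided that the counter machine is run backwards. With shallow right-hand sides, this gives counters with resets. With one deeper rule, the same sequence of instructions can be checked in both directions, and the two checks together turn resets into zero tests. On the positive side, we give a completion procedure for automata whose transitions forbid patterns. Its design follows the work of Seidl and Reu\ss\ on Horn clauses with disequalities~\cite{SR1,SR2}.

Section~\ref{sect-prelim} fixes the notation. Section~\ref{sect-completion} presents the completion, and Section~\ref{sect-hard} the matching lower bound. Sections~\ref{sect-undec} and~\ref{sect-inv} prove the two undecidability theorems for innermost rewriting. Section~\ref{sect-class} gives the classification, and Section~\ref{sect-out} treats the outermost strategy. Earlier results are discussed in Section~\ref{sect-related}.

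\section{Preliminaries}\label{sect-prelim}

We follow~\cite{BN} for rewriting and~\cite{tata} for tree automata. Signatures and TRSs are finite.

\subsection{Terms and rewriting}

The set of ground terms over $\Sigma$ is $T(\Sigma)$. The root of a term has depth $0$, and the height of a term is the largest depth of its positions. A term \emph{matches} $p$ if it is an instance of $p$. It \emph{avoids} a set of terms if it matches none of them. In a rule $\ell\to r$, the term $\ell$ is not a variable and contains all the variables of $r$.

\begin{defi}[Linearity, shallowness]
A term is \emph{linear} if no variable occurs twice in it, \emph{shallow} if its variables occur only at depth at most $1$, and \emph{flat} if its height is at most $1$. We write LL and LS for the conditions that all left-hand sides are linear, respectively shallow. The conditions RL and RS are the same for right-hand sides.
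\end{defi}

\begin{defi}[Strategies]
A step is \emph{innermost}, written $\ti$, if all proper subterms of the contracted redex are normal forms. It is \emph{outermost}, written $\tou$, if there is no redex at a position strictly above the contracted one. The set of innermost descendants of the terms of $L$ is $\Rin^*(L)$.
\end{defi}

\begin{defi}[Reachability problems]
\emph{Innermost reachability} asks, given $R$ and ground terms $s,t$, whether $s\ti^*t$. \emph{Outermost reachability} is defined likewise. \emph{Regular innermost reachability} asks, given $R$ and tree automata for $L$ and $B$, whether $\Rin^*(L)\cap B\neq\emptyset$.
\end{defi}

\begin{lem}\label{lem-start}
From $R$ and an automaton for $L\subseteq T(\Sigma)$, one can compute in polynomial time a TRS $R'$ over a larger signature and a constant $S$ such that $\Rin^*(L)$ is the set of terms of $T(\Sigma)$ reachable from $S$ by innermost $R'$-steps. Every ground argument of a right-hand side of $R'$ is a constant, and $R'$ satisfies those of LL, LS, RL, RS that $R$ satisfies.
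\end{lem}
\begin{proof}
Take an automaton for $L$ without epsilon-transitions. Add states recognising exactly $u$, for each ground subterm $u$ of a right-hand side. Make every state $q$ a new constant, with the rule $q\to q$ and a rule $q\to f(q_1,\dots,q_n)$ for each transition into $q$. Add $S\to S$, and $S\to q$ for each final $q$. In the rules of $R$, replace each ground argument of a right-hand side by its state.

The new constants are reducible, so $R$ and $R'$ have the same normal forms. Each term of $L$ is reachable from $S$. An innermost $R$-step is simulated by one $R'$-step followed by steps that expand new constants.

Conversely, call \emph{expansion} of $u$ any term of $T(\Sigma)$ obtained by replacing each new constant of $u$ by a term that it generates with the new rules. Let $u\ti u'$ in $R'$ and let $t'$ be an expansion of $u'$. If the step uses a new rule, then $t'$ is an expansion of $u$. Otherwise the redex contains no new constant, and $t\ti t'$ in $R$ for some expansion $t$ of $u$. We conclude by induction, since the expansions of $S$ are the terms of $L$.
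\end{proof}

We use two known closure results. A term $s$ \emph{properly sticks out} of $t$ if $t$ has a variable at some non-root position $\pi$, the two terms carry the same symbols at all positions strictly above $\pi$, and $s|_\pi$ is neither ground nor a variable.

\begin{thm}[\cite{TKS}]\label{thm-tks}
Let $R$ be right-linear. Assume that no subterm of a right-hand side properly sticks out of a subterm of a left-hand side. Then, under unrestricted rewriting, the descendants of a regular set form a computable regular set.
\end{thm}

This is the case of the theorem on finite path overlapping systems in which the sticking-out graph has no edge of weight one. It covers all right-linear right-shallow TRSs.

\begin{thm}[\cite{GGJ}]\label{thm-ggj}
For TRSs satisfying LS and RS, the innermost descendants of a regular set are effectively recognised by an automaton with constraints between brothers. Hence regular innermost reachability is decidable for them.
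\end{thm}

\subsection{Fast-growing functions}

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes iteration. Note that $x^3\le F_2(x)=2^{x+1}(x+1)-1$. The class \Ack\ consists of the problems decidable in time $F_{e(n)}(e(n))$ for some primitive recursive $e$. Hardness refers to primitive recursive reductions~\cite{Schmitz}. The next bound is standard, see~\cite{FFSS}.

\begin{lem}\label{lem-length}
Let $v_0>\dots>v_{l-1}$ be lexicographically decreasing in $\mathbb N^k$, and let all entries of $v_i$ be at most $F_a^i(n)$. Then $l\le F_a^l(n)\le F_{a+k}(n)$.
\end{lem}
\begin{proof}
The first inequality holds since $F_a(x)>x$. We prove the second by induction on $k$. For $k=0$ we have $l\le1$. In dimension $k+1$, the first entry cuts the sequence into at most $n+1$ blocks on which it is constant. For a block of length $l'$ starting at index $i$, the induction hypothesis gives $F_a^{i+l'}(n)\le F_{a+k}(F_a^i(n))$. Thus $F_a^l(n)\le F_{a+k}^{n+1}(n)$.
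\end{proof}

\section{Exact innermost completion}\label{sect-completion}

The example of the introduction shows that ordinary tree automata cannot describe innermost descendants. We let transitions forbid non-linear patterns. The patterns grow during completion, but they stay in a family in which chains of proper instances have bounded length.

\subsection{Anchored patterns}

Fix a signature and an integer $D\ge1$. Most general unifiers are taken to be idempotent and to introduce no new variable.

\begin{defi}[Anchored pattern, rank, profile]
A term $p$ is an \emph{anchored pattern} if each of its variables has at least one occurrence at depth at most $D$. Let $E=1+k+\dots+k^D$, where $k$ is the largest arity, and let $h=(E+1)^2$. The \emph{rank} of $p$ is $(E+1)(E-a)+b$, where $a$ is the number of non-variable positions of $p$ of depth at most $D$, and $b$ is the number of distinct variables of $p$. Since $a,b\le E$, the rank is less than $h$. The \emph{profile} of a finite family of anchored patterns is the vector of $\mathbb N^h$ that counts its members of each rank, from the highest rank to the lowest.
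\end{defi}

For finite sets $C$ and $\Phi$ of anchored patterns, define $C\sqcap\Phi$ as follows. Keep each $p\in C$ that is an instance of a member of $\Phi$. Replace every other $p\in C$ by its most general common instances with the members of $\Phi$, when they exist.

\begin{lem}[Intersection]\label{lem-meet}
The set $C\sqcap\Phi$ consists of at most $|C|\max(1,|\Phi|)$ anchored patterns. A ground term avoids it if and only if it avoids $C$ or avoids $\Phi$. If $C\sqcap\Phi\neq C$, then its profile is lexicographically smaller than that of $C$.
\end{lem}
\begin{proof}
The bound and the second claim are immediate. Let $\theta$ be the most general unifier of $p\in C$ and $q\in\Phi$, renamed apart. A variable of $p\theta=q\theta$ is a variable of $p$ or $q$ fixed by $\theta$. So it still occurs at depth at most $D$, and $p\theta$ is anchored.

If $p$ is not an instance of $q$, then $\theta$ is not a renaming on $p$. Either it maps some variable of $p$ to a non-variable, and then $a$ increases, or it only identifies variables, and then $a$ is unchanged and $b$ decreases. In both cases $p\theta$ has smaller rank than $p$.
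\end{proof}

\begin{lem}[Pullback]\label{lem-pull}
Let $w$ be a variable or a term $f(x_1,\dots,x_n)$ with distinct variables. Let $v$ be a non-variable term whose variables occur in $w$, and let $p$ be anchored. Either no instance of $v$ matches $p$, or one can compute an anchored pattern $p'$ such that, for all ground $\sigma$, the term $v\sigma$ matches $p$ if and only if $w\sigma$ matches $p'$.
\end{lem}
\begin{proof}
Rename $p$ apart from $w$. If $v$ and $p$ have a most general unifier $\theta$, then $p'=w\theta$ has the required instances. Let $z$ be a variable of $p'$. It is fixed by $\theta$. If $z$ occurs in $w$, it occurs in $p'$ at depth at most $1$. Otherwise $z$ is a variable of $p$, so it occurs at depth at most $D$ in $p\theta=v\theta$. This occurrence lies in $x\theta$ for an occurrence of a variable $x$ in $v$, which is not at the root. Hence $z$ occurs at depth at most $D-1$ in $x\theta$, and at depth at most $D$ in $w\theta$.
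\end{proof}

We call $p'$ the \emph{pullback} to $w$ of the pair $(v,p)$. Note that $v$ may have arbitrarily large ground parts.

\subsection{Automata with forbidden patterns}

\begin{defi}[Type, pattern automaton]
Let $\mathcal P$ be a finite set of unary predicates. A \emph{type} is a tuple $\tau=(P,f,S_1,\dots,S_n)$, where $P\in\mathcal P$, $f$ has arity $n$ and $S_i\subseteq\mathcal P$. A \emph{pattern automaton} $\A$ assigns a finite set $C_\tau$ of anchored patterns to every type. A ground term $t=f(t_1,\dots,t_n)$ \emph{has $P$ in $\A$} if there is a type $\tau=(P,f,S_1,\dots,S_n)$ such that $t$ avoids $C_\tau$ and each $t_i$ has $S_i$, that is, has all the predicates of $S_i$.
\end{defi}

The size of $\A$ counts its types and the symbols of its patterns, and is taken to be at least $2^{|\mathcal P|}$. In the next lemma, the sizes of the members of $K$ play no role.

\begin{lem}[Small witnesses]\label{lem-witness}
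Let $\A$ have size at most $n$, let $S\subseteq\mathcal P$, and let $K$ be a set of at most $n$ anchored patterns. If some ground term has $S$ and avoids $K$, then one of height at most $F_{h+2}(n)$ does.
\end{lem}
\begin{proof}
Let $t$ be such a term of least size. At each position of $t$, choose a witnessing type for each predicate that the subterm has. Let $\pi_0,\dots,\pi_m$ be a path starting at the root. Put $t_i=t|_{\pi_i}$, and let $S_i$ be the set of all predicates of $t_i$.

Let $K_0=K$. For $i>0$, replace $t_i$ in $t$ by a variable $x$. Pull back to $x$ the patterns of $K$ at the root, and the patterns of the chosen types at $\pi_0,\dots,\pi_{i-1}$. This gives a set $K_i$ of at most $(i+1)n$ anchored patterns. For all $i$, the term $t_i$ avoids $K_i$.

If $i<j$ and $S_i=S_j$, then $t_j$ does not avoid $K_i$. Otherwise, putting $t_j$ in place of $t_i$ would keep all chosen types above $\pi_i$ applicable, and would give a smaller term that has $S$ and avoids $K$.

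Now keep a set $L_{S'}$ for each $S'\subseteq\mathcal P$, initially $\{x\}$. At stage $j=0,\dots,m$, replace $L_{S_j}$ by $L_{S_j}\sqcap K_j$. The term $t_j$ avoids this set after stage $j$, but not before. By Lemma~\ref{lem-meet}, the sum of the profiles of the sets $L_{S'}$ decreases at each stage. The total number of patterns starts at most $n$, and stage $j$ multiplies it by at most $(j+1)n$. Since $F_2^j(n)\ge n+j$ and $x^3\le F_2(x)$, it is at most $F_2^j(n)$ before stage $j$. Lemma~\ref{lem-length} gives $m\le F_{h+2}(n)$.
\end{proof}

\subsection{The completion procedure}

\begin{defi}[Guarded clause]
A \emph{guarded clause} is a Horn clause
\[P(f(x_1,\dots,x_n))\leftarrow Q_1(u_1),\dots,Q_m(u_m)\]
together with a finite set of anchored patterns, its \emph{guard}. The $x_i$ are distinct variables and the $u_j$ are arbitrary terms. A ground instance of the clause may be used only if the term in its head avoids the guard.
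\end{defi}

\begin{lem}\label{lem-clauses}
Let the right-hand sides of $R$ be linear and flat, and let $D$ be at least the height of every left-hand side. One can compute in polynomial time guarded clauses with a predicate $P_a$ for each constant $a$, such that $P_a(t)$ holds in their least model if and only if $a\ti^*t$.
\end{lem}
\begin{proof}
First replace each rule $\ell\to x$ by its instances under $x\mapsto f(z_1,\dots,z_n)$, for all symbols $f$ and fresh distinct $z_i$. This does not change the steps on ground terms. Normal forms are defined by the clauses
\[\Nf(f(x_1,\dots,x_n))\leftarrow\Nf(x_1),\dots,\Nf(x_n),\]
guarded by the original left-hand sides. For each constant $a$, take the fact $P_a(a)$. For each $a$ and each rule $\ell\to f(\alpha_1,\dots,\alpha_n)$, where $\ell$ has arguments $\ell_1,\dots,\ell_m$, take
\[P_a(f(y_1,\dots,y_n))\leftarrow P_a(\ell),\ \Nf(\ell_1),\dots,\Nf(\ell_m),\ \{P_{\alpha_i}(y_i)\mid\alpha_i\text{ a constant}\}.\]
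Here $y_i=\alpha_i$ if $\alpha_i$ is a variable, and $y_i$ is fresh otherwise. By right-linearity, the $y_i$ are distinct. These clauses have empty guards.

The intended interpretation satisfies all the clauses. Conversely, a non-empty derivation $a\ti^*t$ has a last root step $\ell\sigma\ti f(\alpha_1,\dots,\alpha_n)\sigma$. The terms $\ell_j\sigma$ are normal, and so are the values of the variables. Later steps therefore rewrite only the constants $\alpha_i$ and their descendants. The displayed clause and induction on the length give $P_a(t)$.
\end{proof}

\begin{defi}[Unfolding]
An \emph{unfolding} of a clause assigns a set $\lambda(\pi)$ of predicates to each position $\pi$ of each body term $u_j$, with $Q_j$ in the set at the root. For each non-variable position $\pi$, with symbol $g$, and each $Q\in\lambda(\pi)$, it also chooses a type $(Q,g,S_1,\dots,S_k)$ with $S_i\subseteq\lambda(\pi i)$ for all $i$.

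For a variable $y$, let $S(y)$ be the union of the sets at its occurrences in the body. The \emph{tests} of the unfolding in $\A$ are the pairs $(v,p)$ such that either $v$ is the subterm at some $\pi$ and $p\in C_\tau$ for a type $\tau$ chosen at $\pi$, or $v$ is the term in the head and $p$ is in the guard.
\end{defi}

A ground substitution $\sigma$ \emph{passes} the test $(v,p)$ if $v\sigma$ does not match $p$. It satisfies the body and the guard in $\A$ if and only if, for some unfolding, each $y\sigma$ has $S(y)$ and $\sigma$ passes all tests. If $n\ge2$ bounds the sizes of $\A$ and of the clauses, an unfolding has at most $n^2+n\le n^3$ tests.

\begin{defi}[Completion step]
Let $n$ be as above. Consider each clause, with head $P(f(x_1,\dots,x_k))$, and each of its unfoldings. Consider each substitution $\rho$ that maps every variable $y$ not in the head to a ground term that has $S(y)$ in $\A$ and has height at most $F_{h+2}(n^3)$. Let $\Phi$ be the set of pullbacks of the pairs $(v\rho,p)$ to $f(x_1,\dots,x_k)$, where $(v,p)$ ranges over the tests. Let $\tau=(P,f,S(x_1),\dots,S(x_k))$. A \emph{completion step} computes all these pairs $(\tau,\Phi)$ from $\A$, and then performs the updates $C_\tau:=C_\tau\sqcap\Phi$.
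\end{defi}

Completion starts with $C_\tau=\{x\}$ for all $\tau$. It stops after a step in which no update changes anything.

\begin{lem}[Exactness]\label{lem-exact}
When completion stops, a term has $P$ in $\A$ if and only if it satisfies $P$ in the least model $M$ of the clauses.
\end{lem}
\begin{proof}
We maintain the following invariant, for every type $\tau=(P,f,S_1,\dots,S_k)$: if each $t_i$ satisfies $S_i$ in $M$ and $f(t_1,\dots,t_k)$ avoids $C_\tau$, then $f(t_1,\dots,t_k)$ satisfies $P$ in $M$. By induction on terms, it implies that all predicates that a term has in $\A$ hold in $M$.

The invariant is vacuous at the start. Consider an update $(\tau,\Phi)$ obtained from $\rho$. Suppose that each $t_i$ satisfies $S(x_i)$ in $M$ and that $f(t_1,\dots,t_k)$ avoids $\Phi$. Extend $\rho$ by $x_i\mapsto t_i$. This substitution passes all tests, and each variable $y$ receives a term satisfying $S(y)$ in $M$. Applying the invariant from the leaves up shows that the body holds in $M$. The guard is respected, so the head holds in $M$. By Lemma~\ref{lem-meet}, the invariant is preserved.

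It remains to show that the final $\A$ is a model. Let $\sigma$ satisfy the body and guard of a clause in $\A$, through some unfolding. Let $y$ be a variable not in the head. Instantiate all other variables by $\sigma$ and pull the tests back to $y$. By Lemma~\ref{lem-witness}, we can change $y\sigma$ into a term of height at most $F_{h+2}(n^3)$ that has $S(y)$, so that all tests are still passed. Do this for each such $y$ in turn. The instance of the head is unchanged, and it avoids a set $\Phi$ computed by the last step. Since $C_\tau\sqcap\Phi=C_\tau$, it avoids $C_\tau$, and so it has $P$.
\end{proof}

\begin{thm}[Exact completion]\label{thm-upper}
If $R$ is right-linear and right-shallow and $L$ is regular, one can compute a pattern automaton recognising $\Rin^*(L)$. Regular innermost reachability for such TRSs is in \Ack.
\end{thm}
\begin{proof}
Apply Lemmas~\ref{lem-start} and~\ref{lem-clauses}. By Lemma~\ref{lem-exact}, the terms of $T(\Sigma)$ that have $P_S$ in the completed automaton form $\Rin^*(L)$. To test the intersection with $B$, write the transitions of its automaton as clauses with predicates $B_q$. Add the clauses $\mathit{Goal}(S)\leftarrow P_S(x),B_q(x)$ for final $q$, and check after completion whether the constant $S$ has $\mathit{Goal}$.

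We bound the running time. The number $h$ and the initial size $n_0$ are elementary in the input. A step on data of size $n$ takes time elementary in $F_{h+2}(n^3)$. So its time and the size of its result are at most $F_{h+c}(n)$, for an absolute constant $c$. By Lemma~\ref{lem-meet}, every step but the last decreases the sum of the profiles of the sets $C_\tau$. By Lemma~\ref{lem-length}, completion stops, and both the number of steps and the time of each step are at most $F_{2h+c}(n_0)$.
\end{proof}

\section{Counting with disequalities}\label{sect-hard}

We now set up the encoding used for the lower bound and for the next two sections.

\begin{defi}[Reset machine, history]
A \emph{reset machine} with $d$ counters is a finite graph with an initial state $p_0$. Its edges $(p,o,p')$ carry operations $o\in\{\inc,\dec,\reset,\rot\}$. The first three act on the first counter, and $\rot$ moves the first counter to the last place. A word of operations is \emph{feasible} if, starting from zero, no counter ever becomes negative. A \emph{run} is a path from $p_0$ whose word is feasible.

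The operations also act on tuples $(m_1,n_1,\dots,m_d,n_d)$ of natural numbers: $\inc$ adds one to $m_1$, $\dec$ adds one to $n_1$, $\reset$ sets $(m_1,n_1)$ to $(1,0)$, and $\rot$ moves the first pair to the last place. The \emph{history} of a word is the tuple obtained by applying it to $H_0=(1,0,\dots,1,0)$.
\end{defi}

The value of the $i$th counter is $m_i-n_i-1$. The first negative value of a counter, if any, is $-1$ and appears in the first place. Therefore
\begin{equation}\label{eq-feasible}
\text{a word is feasible if and only if $m_1\neq n_1$ in the history of each of its prefixes.}
\end{equation}

Rotations give access to every counter, so these machines are a presentation of Petri nets with resets. Deciding whether some run ends in a given state is \Ack-hard~\cite{Schnoebelen}. It is undecidable whether the counter values are bounded over all runs~\cite{DFS}.

We identify a number $n$ with the \emph{numeral} $s^n(0)$. Let $\bar z$ be a list of $2d-2$ further distinct variables. The next three TRSs contain the \emph{base rules}
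\[N\to0,\qquad N\to s(N),\qquad g(w,x,x,\bar z)\to\bot .\]
To each operation $o$ we associate two tuples of terms:
\[
\begin{array}{c|cccc}
o&\inc&\dec&\reset&\rot\\\hline
\ell_o&(s(x),y,\bar z)&(x,s(y),\bar z)&(s(0),0,\bar z)&(\bar z,x,y)\\
r_o&(x,y,\bar z)&(x,y,\bar z)&(N,N,\bar z)&(x,y,\bar z)
\end{array}
\]
Passing from $\ell_o$ to $r_o$ undoes $o$. Precisely, for tuples of numerals $H$ and $H'$,
\begin{equation}\label{eq-undo}
\text{$o(H)=H'$ if and only if $H'=\ell_o\sigma$ for some $\sigma$ such that $r_o\sigma$ rewrites to $H$.}
\end{equation}
For a machine $M$, whose states we use as constants, let $R_M$ consist of the base rules and
\begin{gather*}
e(g(p',\ell_o))\to g(p,r_o)\quad\text{for each edge }(p,o,p'),\\
e(g(p_0,H_0))\to\ok,\qquad e(\ok)\to\ok .
\end{gather*}
All its right-hand sides are linear and flat.

\begin{lem}\label{lem-sim}
Let $H$ be a tuple of numerals. There is $j$ with $e^j(g(p,H))\ti^*\ok$ if and only if some run of $M$ ends in $p$ with history $H$.
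\end{lem}
\begin{proof}
Consider a term $e^j(g(p',H'))$, with $H'$ a tuple of numerals. If $m_1=n_1$ in $H'$, the only innermost step leads to the normal form $e^j(\bot)$. Otherwise $g(p',H')$ is normal, and a step can take place only at the lowest $e$. It can give $e^{j-1}(\ok)$ exactly when $(p',H')=(p_0,H_0)$. Any other step gives some $e^{j-1}(g(p,r_o\sigma))$.

In the latter term, no innermost step is possible at or above $g$ until the occurrences of $N$ have become numerals. By~\eqref{eq-undo}, the possible outcomes are exactly the terms $e^{j-1}(g(p,H))$ such that $(p,o,p')$ is an edge and $o(H)=H'$.

So derivations to $\ok$ correspond to paths from $p_0$, read backwards, such that $m_1\ne n_1$ in the history of every prefix. By~\eqref{eq-feasible}, these paths are the runs.
\end{proof}

\begin{thm}[Complexity]\label{thm-ack}
Innermost reachability and regular innermost reachability are \Ack-complete for right-linear right-shallow TRSs. The lower bound holds with flat right-hand sides and a single rule that is not left-linear.
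\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{thm-upper}. Given $M$ and a state $p_f$, add $S\to e(S)$ and $S\to g(p_f,N,\dots,N)$ to $R_M$. By Lemma~\ref{lem-sim}, $S\ti^*\ok$ if and only if some run ends in $p_f$.
\end{proof}

\section{Undecidability at depth two}\label{sect-undec}

In this section $d=2$, so $\rot$ exchanges the counters. Call a word \emph{exact} if it is feasible, each $\reset$ acts on a counter that is already zero, and both counters are zero at the end. In an exact word, resets are zero tests. By Minsky's theorem~\cite{Minsky}, it is undecidable whether a machine has a path from $p_0$ to a given state $p_f$ whose word is exact.

Let $\tilde o$ be $o$ with $\inc$ and $\dec$ exchanged. For $u=o_1\cdots o_n$, let $\tilde u=\tilde o_n\cdots\tilde o_1$.

\begin{lem}\label{lem-two}
A word $u$ is exact if and only if both $u$ and $\tilde u$ are feasible.
\end{lem}
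\begin{proof}
Follow each counter through the exchanges, and cut the operations acting on it into blocks at the resets. Count $\inc$ as $+1$ and $\dec$ as $-1$. Then $u$ is feasible if and only if all prefix sums of all blocks are nonnegative. It is exact if and only if, in addition, every block has sum zero. The blocks of $\tilde u$ are those of $u$, reversed and negated. So $\tilde u$ is feasible if and only if all suffix sums of all blocks of $u$ are nonpositive. If both words are feasible, every block has sum zero. Conversely, in a block of sum zero, the suffix sums are the opposites of the prefix sums.
\end{proof}

\begin{thm}[Undecidability]\label{thm-undec}
Innermost reachability is undecidable for the TRSs of Theorem~\ref{thm-tks}, which effectively preserve regularity. This holds even if only one rule is not left-linear, and all right-hand sides are flat except one of height two.
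\end{thm}
\begin{proof}
We use constants $\bullet$ and $\flat$, two constants $p$ and $\hat p$ for each state, and a constant $\delta$ for each edge. Let $\bar x$ be a list of four distinct variables. Take the base rules and the following ones, for all states $p$ and edges $\delta=(p,o,p')$:
\begin{align*}
\push(v,w,\bar x)&\to c(v,g(w,\bar x)) \tag{a}\\
c(\bullet,g(p',\ell_o))&\to\push(\delta,\hat p,r_o) \tag{b}\\
g(\hat p,\bar x)&\to\push(\bullet,p,\bar x) \tag{c}\\
c(\bullet,g(p_0,H_0))&\to g(\flat,N,N,N,N) \tag{d}\\
c(\delta,g(\flat,\ell_{\tilde o}))&\to g(\flat,r_{\tilde o}). \tag{e}
\end{align*}
The system is right-linear. Only one proper subterm of a right-hand side is neither ground nor a variable, and it lies directly below $c$. No left-hand side has a variable directly below $c$. So the hypothesis of Theorem~\ref{thm-tks} holds.

We claim that $c(\bullet,g(p_f,N,N,N,N))\ti^*g(\flat,H_0)$ if and only if some path from $p_0$ to $p_f$ has an exact word. Every descendant of the first term is a stack of contexts $c(v,\square)$ above $\bot$ or above a single term rooted in $g$ or $\push$. A stack above $\bot$ is a normal form. As in Lemma~\ref{lem-sim}, occurrences of $N$ become numerals before anything else happens. Rules (b), (d) and (e) apply only if $m_1\neq n_1$ in the current tuple.

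The derivation thus begins with rounds made of the rules (b), (a), (c), (a), in this order. By~\eqref{eq-undo}, the possible rounds are the transformations
\[c(\bullet,g(p',H'))\ \ti^*\ c(\delta,c(\bullet,g(p,H)))\]
where $\delta=(p,o,p')$, $o(H)=H'$, and $m_1\neq n_1$ in $H'$. To reach the target, this phase must end with rule (d). By~\eqref{eq-feasible}, the terms that can be obtained at that point are exactly
\[c(\delta_n,\cdots c(\delta_1,g(\flat,N,N,N,N))\cdots),\]
where $\delta_1\cdots\delta_n$ is a path from $p_0$ to $p_f$ with a feasible word $u=o_1\cdots o_n$.

From there, only (e) and the base rules apply. A tuple is guessed, and the operations $\tilde o_1,\dots,\tilde o_n$ are undone in this order, with the test $m_1\neq n_1$ before each. By~\eqref{eq-feasible} and~\eqref{eq-undo}, this can end in $g(\flat,H_0)$ if and only if $\tilde u$ is feasible. The claim follows from Lemma~\ref{lem-two}.
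\end{proof}

\section{Existence of regular invariants}\label{sect-inv}

A \emph{regular invariant} for $(R,s,t)$ is a regular set of ground terms that contains $s$, does not contain $t$, and is closed under innermost steps. For unrestricted rewriting with a right-linear right-shallow TRS, the corresponding certificate exists whenever $t$ is unreachable, by Theorem~\ref{thm-tks}. We show that under the innermost strategy its existence is undecidable, although reachability itself is decidable.

\begin{lem}\label{lem-hist}
It is undecidable whether the runs of a reset machine have finitely many histories.
\end{lem}
\begin{proof}
Along a run we have $n_i<m_i$, and $m_i-1$ counts the increments of a counter since its last reset, or since the start. So there are finitely many histories if and only if these numbers of increments are bounded.

We reduce from boundedness of a machine $M_0$. We address counters by name, leaving the rotations implicit. Add a counter $a$. After each operation of $M_0$, insert the following routine for each original counter $c$:
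\[\reset\ a;\quad(\dec\ c;\ \inc\ a)^*;\quad\reset\ c;\quad(\dec\ a;\ \inc\ c)^*.\]
Call the result $M$. The routine can preserve the value of $c$. So if $M_0$ is unbounded, $M$ has infinitely many histories.

The routine never increases $c$, and all operations are monotone. So deleting the routines from a run of $M$ gives a run of $M_0$ whose values are at least as large at corresponding points. If $M_0$ is bounded by $b$, each loop is thus executed at most $b$ times in a row. No counter of $M$ then receives more than $b+1$ increments without being reset.
\end{proof}

\begin{thm}[Regular invariants]\label{thm-inv}
The following problem is undecidable: given a TRS $R$ with linear flat right-hand sides, and constants $S$ and $\ok$ such that $\ok$ is not innermost reachable from $S$, is there a regular invariant for $(R,S,\ok)$?
\end{thm}
\begin{proof}
Given $M$, take a new constant $\sharp$ and add to $R_M$ the rules
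\begin{gather*}
S\to e(S),\qquad S\to g(\sharp,N,\dots,N),\qquad e(g(\sharp,x,y,\bar z))\to\cmp(x,y),\\
\cmp(x,x)\to g(p,x,N,\dots,N)\quad\text{for each state }p.
\end{gather*}
They do not affect Lemma~\ref{lem-sim}. The third rule applies only to distinct normal forms $x$ and $y$, and then the fourth does not apply. So $\ok$ is unreachable from $S$. We show that a regular invariant exists if and only if $M$ has finitely many histories, and conclude by Lemma~\ref{lem-hist}.

Suppose that all entries of all histories are at most $K$. Let $W$ be the set of terms $e^j(u)$, where $u$ is $S$, $\bot$, $\ok$, $\cmp(v_1,v_2)$ or $g(p,v_1,\dots,v_{2d})$. Here $p$ is a state or $\sharp$, and each $v_i$ has the form $s^n(0)$ or $s^n(N)$. The set $W$ is regular and closed under innermost steps. Let $Z$ be the set of terms of $W$ from which $\ok$ is reachable.

Let $e^j(u)\in Z$. Then $u$ is not $S$, $\bot$ or $g(\sharp,\dots)$. If $u=g(p,v_1,\dots,v_{2d})$, the $v_i$ rewrite to a history by Lemma~\ref{lem-sim}. If $u=\cmp(v_1,v_2)$, both $v_i$ rewrite to the first entry of a history. In both cases, each $v_i$ contains at most $K$ symbols $s$. So there are finitely many possible terms $u$. For each of them, the set of $j$ with $e^j(u)\in Z$ is upward closed, because of the rule $e(\ok)\to\ok$. Hence $Z$ is regular, and $W\setminus Z$ is a regular invariant.

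Suppose now that there are infinitely many histories. Entries change only in the first pair and $n_i<m_i$, so $m_1$ is unbounded over all runs. Let $I$ be a regular set that contains $S$ and is closed under innermost steps. In a deterministic complete automaton for $I$, there are $K$ and $k>0$ such that the numerals $m$ and $m+k$ reach the same state for all $m\ge K$. Choose a run ending in some $p$, whose history $H$ has first entry $m\ge K$. By Lemma~\ref{lem-sim}, $e^j(g(p,H))\ti^*\ok$ for some $j$. We have
\[S\ti^*e^{j+1}(g(\sharp,m,m+k,0,\dots,0))\ti e^j(\cmp(m,m+k)).\]
So $I$ contains the last term, and therefore also $e^j(\cmp(m,m))$. This term rewrites innermost to $e^j(g(p,H))$. Thus $\ok\in I$.
\end{proof}

\section{Classification theorem}\label{sect-class}

One more decidable case is needed. Its proof is the usual finite evaluation of inside-out grammars, in the style of~\cite{ES}.

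\begin{lem}\label{lem-io}
Regular innermost reachability is decidable for TRSs satisfying LL and LS.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-start}, assume $L=\{S\}$. The normal forms of a left-linear TRS are effectively regular~\cite{tata}. So we can compute a congruence of finite index that saturates $B$ and the set of normal forms, and in which each ground argument of a left-hand side is alone in its class. Write $[t]$ for the class of $t$, and call a class normal if its members are.

Let $\rho$ range over maps from variables to normal classes, and $\bar q$ over tuples of normal classes. Define sets of classes as the least solution of the following equations, where $t$ ranges over $S$ and the subterms of right-hand sides.
\begin{itemize}
\item $\Ev(x,\rho)=\{\rho(x)\}$.
\item For $t=f(t_1,\dots,t_n)$, the set $\Ev(t,\rho)$ consists of the classes $f(\bar p)$ with $p_i\in\Ev(t_i,\rho)$, and of the members of $\Out(f,\bar p)$ for those $\bar p$ that are normal.
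\item $\Out(f,\bar q)$ is the union of the sets $\Ev(r,\rho)$, over the rules $f(\alpha_1,\dots,\alpha_n)\to r$ and maps $\rho$ with $q_i=[\alpha_i]$ for ground $\alpha_i$ and $q_i=\rho(\alpha_i)$ for variable $\alpha_i$.
\end{itemize}
This system is finite. We claim that, for every substitution $\sigma$ by normal forms, $\Ev(t,[\sigma])$ is the set of classes of innermost descendants of $t\sigma$.

Whether $f(u_1,\dots,u_n)$ matches a left-hand side depends only on the classes $[u_i]$. So, by induction on the construction of the least solution and for all $\sigma$ at once, each class in $\Ev(t,[\sigma])$ contains a descendant of $t\sigma$. The converse is an induction on the length of the derivation, and then on $t$. A derivation without a root step splits into derivations of the arguments. Otherwise, the arguments are normal at the first root step, and the rest of the derivation starts from an instance of a right-hand side by normal forms.

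It remains to test whether $\Ev(S,\emptyset)$ contains a class included in $B$.
\end{proof}

\begin{thm}[Innermost classification]\label{thm-class}
Let $X\subseteq\{\mathrm{LL},\mathrm{LS},\mathrm{RL},\mathrm{RS}\}$. Innermost reachability is decidable for the TRSs satisfying $X$ if and only if $X$ includes one of
\[\{\mathrm{RL},\mathrm{RS}\},\qquad\{\mathrm{LS},\mathrm{RS}\},\qquad\{\mathrm{LL},\mathrm{LS}\}.\]
In these cases, regular innermost reachability is decidable as well.
\end{thm}
\begin{proof}
The decidable cases are Theorems~\ref{thm-upper} and~\ref{thm-ggj} and Lemma~\ref{lem-io}. Any other $X$ is included in one of the three pairs below, for which classical encodings work. Let $(u_i,v_i)_i$ be an instance of Post's correspondence problem with non-empty words, whose letters are read as unary symbols.

For $\{\mathrm{LL},\mathrm{RL}\}$, write a configuration of a two-counter machine as $p(s^m(0),s^n(0))$. Its instructions are linear rules applied at the root.

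For $\{\mathrm{LS},\mathrm{RL}\}$, take $S\to g(u_i(0),v_i(0))$, $g(x,y)\to g(u_i(x),v_i(y))$ and $g(x,x)\to\ok$. Then $S\ti^*\ok$ if and only if the instance has a solution.

For $\{\mathrm{LL},\mathrm{RS}\}$, take $N\to0$ and $N\to a(N)$ for each letter $a$. Add $f(x)\to g'(x,x)$, $g'(u_i(x),v_i(y))\to g(x,y)$ and $g(u_i(x),v_i(y))\to g(x,y)$. Then $f(N)\ti^*g(0,0)$ if and only if the instance has a solution.
\end{proof}

\begin{rem}
Steps at parallel positions commute, so the leftmost and rightmost innermost strategies reach the same normal forms as the innermost one. The targets in our reductions can all be taken normal. Theorems~\ref{thm-ack}, \ref{thm-undec} and~\ref{thm-class} therefore hold for these two strategies when the targets are normal forms.
\end{rem}

\section{The outermost strategy}\label{sect-out}

Under the outermost strategy, a redex freezes everything below it. A left-hand side of height two can thus constrain neighbouring elements of a list, even if it is linear.

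\begin{lem}\label{lem-outneg}
Outermost reachability is undecidable for linear TRSs whose right-hand sides are ground and flat.
\end{lem}
\begin{proof}
Let $U$ be a finite set of string rules $ab\to cd$, over an alphabet containing letters $\iota$, $\phi$ and a blank $\diamond$. It is undecidable whether $\iota\diamond^n\to_U^*\phi\diamond^n$ for some $n$. Indeed, such rules simulate a Turing machine that erases its tape and returns to the first cell before halting.

The \emph{cells} are the letters, a marker $\vdash$, and three symbols $A_\rho,A'_\rho,B_\rho$ for each rule $\rho=(ab\to cd)$. They are constants, with the rewrite rules
\[a\to A_\rho,\qquad b\to B_\rho,\qquad A_\rho\to A'_\rho,\qquad B_\rho\to d,\qquad A'_\rho\to c.\]
A word of cells beginning with $\vdash$ is \emph{legal} if, for every $\rho=(ab\to cd)$,
\begin{itemize}
\item each $A_\rho$ is followed by $b$ or $B_\rho$,
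\item each $A'_\rho$ is followed by $B_\rho$ or $d$, and
\item each $B_\rho$ is preceded by $A_\rho$ or $A'_\rho$.
\end{itemize}
Write a word as a list $f(\alpha_1,\cdots f(\alpha_n,z)\cdots)$, with an end marker $z\in\{\#,\$\}$. Add the rules
\[\#\to f(\diamond,\#),\qquad\#\to\$,\qquad f(\diamond,\$)\to\$ .\]
Finally add the \emph{blocking rules}. These are $f(\alpha,f(\beta,x))\to\bot$ for each pair $\alpha\beta$ forbidden above, and $f(\alpha,z)\to\bot$ for each end marker $z$ and each $\alpha$ of the form $A_\rho$ or $A'_\rho$. A list is illegal if and only if it contains a blocking redex. We claim that
\[f(\vdash,f(\iota,\#))\ \tou^*\ f(\vdash,f(\phi,\$))\]
if and only if $\iota\diamond^n\to_U^*\phi\diamond^n$ for some $n$.

Suppose that there is such an $n$. A legal list ending in $\#$ has no redex rooted in $f$, so all steps from it are outermost. We append $n$ blanks, and simulate each use of $\rho$ through the legal stages
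\[ab,\quad A_\rho b,\quad A_\rho B_\rho,\quad A'_\rho B_\rho,\quad A'_\rho d,\quad cd.\]
We then change $\#$ to $\$$ and remove the blanks.

Conversely, consider an outermost derivation to the target. Once a list ends in $\bot$, all its descendants do. A blocking redex cannot be modified from inside, and only blocking rules apply at or above it. So it stays until $\bot$ appears. Hence all lists in the derivation are legal.

Decode a legal word by dropping $\vdash$ and replacing each factor $A_\rho\beta$ by $ab$ and each factor $A'_\rho\beta$ by $cd$. These factors are disjoint. Consider a step between two legal words.
\begin{itemize}
\item For $a\to A_\rho$, the right neighbour is $b$, since $B_\rho$ could not follow $a$. The left neighbour does not start a factor, since it is followed by $A_\rho$ after the step. The decoding is unchanged.
\item For $b\to B_\rho$ and $B_\rho\to d$, the left neighbour is $A_\rho$ or $A'_\rho$. The decoding is unchanged.
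\item For $A'_\rho\to c$, the right neighbour is $d$, since $B_\rho$ cannot follow $c$. The decoding is unchanged.
\item The step $A_\rho\to A'_\rho$ applies $\rho$ to the decoding.
\item The other steps leave the decoding unchanged, or add or remove a final blank.
\end{itemize}
Padding all decoded words with blanks to a common length gives a derivation $\iota\diamond^n\to_U^*\phi\diamond^n$.
\end{proof}

\begin{lem}\label{lem-outpos}
Outermost reachability is decidable for TRSs satisfying LL and LS.
\end{lem}
\begin{proof}
Let $G$ be the finite set of subterms of the source, of the target, and of the ground arguments of left-hand sides. Call its members \emph{small} and all other ground terms \emph{big}. A term with a big argument is big. Whether a term matches a left-hand side depends only on its root symbol and on the places and values of its small arguments.

For big $u$, let $\Hit(u)$ be the set of $g\in G$ such that $u\tou^*g$ by a derivation in which only the last term is small. It suffices to compute $\Hit$. Indeed, the problem is then reachability in the finite graph on $G$ with an edge from $g$ to $g'$ whenever $g\tou u$ and either $u=g'$, or $u$ is big and $g'\in\Hit(u)$.

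Let $V$ be the disjoint union of $G$, ordered by equality, and $2^G$, ordered by inclusion. Put $\val(u)=u$ for small $u$ and $\val(u)=\Hit(u)$ for big $u$. For $a\in V$, let $\lfloor a\rfloor$ be $\{a\}$ if $a\in G$, and $a$ otherwise. A rule $f(\alpha_1,\dots,\alpha_n)\to r$ \emph{fits} $(f,\bar a)$, with $\bar a\in V^n$, if $a_i=\alpha_i$ for all ground $\alpha_i$. It then defines the assignment $\rho(\alpha_i)=a_i$ on its variables.

We interpret each symbol $f$ by a monotone map $f^V:V^n\to V$, and write $u^V$ for the value of a ground term $u$. If all $a_i$ are in $G$ and $f(\bar a)$ is small, then $f^V(\bar a)=f(\bar a)$. The other values $f^V(\bar a)$ are subsets of $G$. We take the least monotone interpretation in which they satisfy the following conditions.
\begin{enumerate}
\item If a rule with right-hand side $r$ fits $(f,\bar a)$ with assignment $\rho$, then $\lfloor r^V(\rho)\rfloor\subseteq f^V(\bar a)$.
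\item If no rule fits $(f,\bar a)$, then $\lfloor f^V(\bar a')\rfloor\subseteq f^V(\bar a)$ for every $\bar a'$ obtained by changing one entry $a_i$ as follows. A set $a_i$ may be replaced by one of its elements. A small term $a_i$ may be replaced by $u^V$, where $a_i\tou u$.
\end{enumerate}
These conditions define a monotone operator on the finite lattice of monotone interpretations. So the least one is computed by iteration from empty sets. We show that $u^V=\val(u)$.

First, at each stage of the iteration, if $a_i\le\val(t_i)$ for all $i$, then $f^V(\bar a)\le\val(f(\bar t))$. This is an induction on the stage. Condition~1 corresponds to a root step, which is always outermost. In condition~2, the term $f(\bar t)$ is not a redex. If $a_i$ is small, the step $a_i\tou u$ is thus outermost in $f(\bar t)$. If $a_i$ is a set and $g\in a_i$, perform inside $t_i$ a derivation witnessing $g\in\Hit(t_i)$. Before each of its steps the argument is big, so the whole term is big and is not a redex. In all cases, the induction hypothesis applies to the term reached. Hence $u^V\le\val(u)$.

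Second, if $u=f(\bar t)$ is big and $u\tou u'$, then $\lfloor u'^V\rfloor\subseteq u^V$. This is an induction on the depth of the step. A root step is covered by condition~1. For a step $t_i\tou t'_i$ in an argument, no rule fits $(f,\bar t^{\,V})$. If $t_i$ is small, condition~2 applies. If $t_i$ is big, then $\lfloor t_i'^V\rfloor\subseteq t_i^V$ by induction. We conclude by condition~2 if $t'_i$ is small, and by monotonicity if it is big. Applying this along a derivation gives $\Hit(u)\subseteq u^V$.
\end{proof}

\begin{thm}[Outermost classification]\label{thm-out}
Let $X\subseteq\{\mathrm{LL},\mathrm{LS},\mathrm{RL},\mathrm{RS}\}$ contain $\mathrm{LL}$. Outermost reachability is decidable for the TRSs satisfying $X$ if and only if $\mathrm{LS}\in X$.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem-outpos} with Lemma~\ref{lem-outneg}, whose systems satisfy LL, RL and RS.
\end{proof}

\section{Related work}\label{sect-related}

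R\'ety and Vuotto~\cite{RV} gave sufficient conditions for the regularity of descendants under several strategies. Innermost reachability was shown decidable for shallow TRSs by Godoy and Huntingford~\cite{GH}, and for linear right-shallow TRSs by Kojima and Sakai~\cite{KS}. Gasc\'on, Godoy and Jacquemard~\cite{GGJ} treated regular initial sets for both classes. Kojima et al.~\cite{KSNKS} handled right-linear right-shallow systems under context-sensitive rewriting, but their innermost result requires shallow left-hand sides. We know of no earlier innermost result for the whole right-linear right-shallow class.

Seidl and Reu\ss~\cite{SR1,SR2} proved that Horn clauses of the class $\mathcal H_1$, extended with disequalities between terms or between paths, can be normalised into automata with disequality constraints. Our pattern automata are a variant of such automata, studied in~\cite{CJ}. Given Lemmas~\ref{lem-start} and~\ref{lem-clauses}, the decidability part of Theorem~\ref{thm-upper} can also be derived from~\cite{SR2}. The idea of replacing the variables missing from the head by finitely many ground witnesses is theirs. We gave a direct proof to obtain the bound that matches Section~\ref{sect-hard}.

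Keeping a reset counter nonnegative by forbidding the value $-1$ is the device used by Benedikt et al.~\cite{BDSW} for polynomial automata. Here the counters are stored as histories and run backwards, so that right-hand sides can be flat. Boichut and H\'eam~\cite{BH} showed that some true properties have no regular invariant. Genet~\cite{Genet} proved a completeness theorem for equational completion with respect to regular over-approximations, for left-linear TRSs without strategy.

The cell-by-cell simulation in Lemma~\ref{lem-outneg} is close to Wrochna's word reconfiguration~\cite{Wrochna}. Undecidability was known for ground rules under externally given regular context conditions~\cite{JKS}. In our proof, the conditions come from the outermost strategy alone.

\section{Conclusion}

Preservation of regularity does not guarantee an exact analysis under a strategy. Innermost reachability is undecidable for right-linear finite path overlapping systems, and outermost reachability is undecidable for linear right-ground systems. No choice of automata with decidable membership can therefore make completion exact and terminating on these classes.

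Genet and Salmon~\cite{GS} suggested that the innermost strategy might make rules that are not left-linear easier to approximate. Our results do not rule this out, but they show that exact analysis becomes harder. For right-linear right-shallow systems it remains possible, with constrained automata and at Ackermannian cost. Whether an ordinary tree automaton can certify a given true property of such a system is undecidable.

\section{Perspectives}

Our outermost classification is limited to left-linear systems and to a single target term. We have not settled the shallow systems that are not left-linear, nor regular target sets in Lemma~\ref{lem-outpos}. We also do not know whether the existence of a regular invariant is decidable for shallow systems under innermost rewriting.

The lower bounds of Sections~\ref{sect-hard}--\ref{sect-inv} and~\ref{sect-out} use a left-hand side that overlaps a proper subterm of another. They do not apply to orthogonal systems. For constructor systems that are not left-linear, it would be useful to know whether the absence of such overlaps lowers the cost of Theorem~\ref{thm-upper} and restores decidability beyond depth one.

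\end{document}
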